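\documentclass[reqno]{amsart}
\usepackage{amsthm,amssymb,amsfonts,cite}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathbb{D}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\vh}{\hat{\mathrm{v}}}
\newcommand{\xe}{\tfrac{x}{\eps}}

\begin{document}

\title[Error Estimates for Reactive Transport in a Thin Fracture]
{A Short Proof of the Error Estimates for Convection-Dominated Reactive Transport in a Thin Heterogeneous Fracture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider reaction--diffusion systems in two bulk domains, coupled through nonlinear fluxes to convection-dominated transport in a rough, perforated fracture of thickness $\eps$. Mel'nyk, Pop and Rohde derived a hyperbolic--parabolic limit of this model and proved energy-norm error estimates for a multiscale approximation. We give a short, self-contained proof of their theorem, with the same approximation, norms and rates. In a suitably weighted norm, every corrector except the leading outflow layer is no larger than the asserted error and can be left out of the energy argument. The remaining discrepancy is estimated by the Poincar\'e inequality on one cell. The limit solution and all the regularity we need come from one contraction argument, and the outflow layer and its decay come from the Lax--Milgram lemma.
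\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns dissolved species that diffuse and react in a porous medium cut by a thin fracture. The aperture of the fracture, the period of its rough walls and the spacing of the obstacles inside it are all of order $\eps$. The P\'eclet number in the fracture is of order $\eps^{-1}$, and nonlinear reactions take place on the walls and on the obstacles.

Mel'nyk, Pop and Rohde \cite{MPR} showed that, as $\eps\to0$, the fracture turns into an interface carrying a semilinear hyperbolic system. Their main theorem \cite[Theorem~5.1]{MPR} bounds the energy norm of the difference between the microscopic solution and a multiscale approximation. The bound is $C\sqrt\eps$ in the bulk and $C\eps$ in the fracture.

Their proof substitutes the whole approximation into the equations. This calls for a second-order cell function, exponential stabilization of the wall layers, further corrections at both ends of the fracture, and $C^3$ regularity of the limit solution. The limit solution is constructed with Fourier series and continuation in time, and its regularity is obtained by a Schauder bootstrap. The outflow layer is constructed by exhaustion, with the Hopf lemma and Schauder estimates.

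We prove the same result (Theorem~\ref{th-main}) without these steps. There are three simplifications.
\begin{itemize}
\item If the fracture equation is divided by $\eps$, the two estimates become a single estimate of order $\sqrt\eps$. In the corresponding norm the wall layers, the cell corrector and the second outflow layer are themselves $\mathcal O(\sqrt\eps)$. We therefore substitute only the limit solution and the leading outflow layer. The limit equations say precisely that the main part of the discrepancy has zero mean over a cell.
\item One explicit barrier shows that the limit problem is a fixed-point equation for a contraction on the whole time interval. Applied to difference quotients, the same barrier gives the required regularity.
\item Since the mean velocity is positive, the outflow problem becomes coercive after conjugation with an exponential. This gives existence and decay together.
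\end{itemize}
No result of \cite{MPR} is used. The tools are the trace, Poincar\'e and Gronwall inequalities, the Lax--Milgram lemma, and the $L^2$ theory of linear parabolic equations.

\medskip

We now describe the related literature. The model, its limit and the approximation are due to \cite{MPR}, which to our knowledge contains the only previous proof of the theorem. The later paper \cite{MR} constructs a multiscale approximation for a branched fracture. The work closest to our first simplification is that of Gahn, J\"ager and Neuss-Radu \cite{GJN} on a flat layer without convection. They use the weight $\eps^{-1}$ in the layer, prove an estimate of order $\sqrt\eps$ without bulk correctors, and observe that adding these correctors alone does not improve the order. In their scaling the cell corrector in the layer is kept.

Averaging inequalities like Lemma~\ref{lem-av} are classical for oscillating boundaries and thin perforated domains; see \cite{OSY,CFP,MP}. Exponential weights in time for fixed-point arguments go back to Bielecki \cite{Bie}, and conjugation with an exponential is a familiar route to decay estimates \cite{Agm}. The role of the sign of the effective drift in semi-infinite cylinders is known from \cite{PP09}; see also \cite{PP18}. We prove the versions that we need.

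\medskip

Section~\ref{sec-2} states the problem and introduces the weighted norms. Section~\ref{sec-3} contains two elementary inequalities and defines the cell functions. Section~\ref{sec-4} treats the homogenized problem and the outflow layer. The error estimates are proved in Section~\ref{sec-5}, and Section~\ref{sec-6} comments on the result.

\section{Problem statement}\label{sec-2}

\subsection*{Domain structure}
Let $I=(0,\ell)$, $\Omega=I\times(-\mathfrak h^-,\mathfrak h^+)$ and $\Omega^\pm=\Omega\cap\{\pm x_2>0\}$. We identify $I$ with $I\times\{0\}$. Let $h_\pm$ be positive, $1$-periodic Lipschitz functions with $h_\pm(0)=1$, and put
\[
Y=\{\xi\colon 0<\xi_1<1,\ -h_-(\xi_1)<\xi_2<h_+(\xi_1)\},\qquad
S^\pm=\{\xi\colon 0<\xi_1<1,\ \xi_2=\pm h_\pm(\xi_1)\}.
\]
The obstacles form an open set $T_0$ with $\overline{T_0}\subset Y$, and the cell $Y_0=Y\setminus\overline{T_0}$ is a connected Lipschitz domain.

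Let $\eps=\ell/n\le1$ with $n\in\mathbb N$. For a set $K$ in the $\xi$-plane we write
\[
K_\eps=\bigcup_{j=0}^{n-1}\eps\,(K+je_1),\qquad e_1=(1,0).
\]
The fracture $\Omega^f_\eps$ is the interior of $(\overline{Y_0})_\eps$. Its walls are $S^\pm_\eps$, and the boundary of its obstacles is $G_\eps=(\partial T_0)_\eps$. The bulk domains are $\Omega^\pm_\eps=\{x\in\Omega\colon \pm x_2>\eps h_\pm(x_1/\eps)\}$. The unit normal $\nu$ always points out of the fracture or out of $Y_0$. We write $\partial_j=\partial/\partial x_j$, and $|K|$ for the area or length of $K$.

\subsection*{Problem}
The unknown is a triple $u_\eps=(u^+,u^-,u^f)$ of $\mathbb R^{\mathcal M}$-valued functions. For $0<t<T$ and $k=1,\dots,\mathcal M$ it satisfies
\begin{equation}\label{micro}
\left\{\begin{array}{rcll}
\partial_tu^\pm-\D^\pm\Delta u^\pm&=&F^\pm(u^\pm,x,t)+\mathfrak f^\pm(x,t)&\text{in }\Omega^\pm_\eps,\\[3pt]
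\D^\pm\partial_\nu u^\pm&=&\Upsilon^\pm(u^\pm,u^f,\xe,x_1,t)&\text{on }S^\pm_\eps,\\[3pt]
\partial_tu^f_k+\nabla\cdot\big(V(\xe)u^f_k\big)&=&\eps\,\nabla\cdot\big(\D_k(\xe)\nabla u^f_k\big)&\text{in }\Omega^f_\eps,\\[3pt]
-\D_k(\xe)\nabla u^f_k\cdot\nu&=&\Phi^\pm_k(u^\pm,u^f,\xe,x_1,t)&\text{on }S^\pm_\eps,\\[3pt]
-\D_k(\xe)\nabla u^f_k\cdot\nu&=&\Psi_k(u^f,\xe,x_1,t)&\text{on }G_\eps.
\end{array}\right.
\end{equation}
In addition, $u^\pm=0$ on $\partial\Omega$, $u^f=0$ at $x_1=0$, $u^f=q(t)$ at $x_1=\ell$, and $u_\eps=0$ at $t=0$. This is the problem of \cite{MPR} in the regime $\alpha=\beta=1$ treated there.

\subsection*{Assumptions on the data}
All data that depend on $\xi$ are $1$-periodic in $\xi_1$.
\begin{description}
\item[A1] $\D^\pm=\operatorname{diag}(D^\pm_1,\dots,D^\pm_{\mathcal M})$ with constants $D_k^\pm>0$. The $2\times2$ matrices $\D_k(\xi)$ are bounded, symmetric and uniformly positive definite.
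\item[A2] The field $V=(v_1,v_2)$ is bounded, solenoidal in $Y_0$ and tangent to $S^\pm\cup\partial T_0$. On both vertical sides of $Y_0$ we have $v_1=\mathrm v_0(\xi_2)>0$. In weak form,
\begin{equation}\label{flow}
\int_{Y_0}V\cdot\nabla\phi\,d\xi=\int_{-1}^1\mathrm v_0(\xi_2)\big(\phi(1,\xi_2)-\phi(0,\xi_2)\big)\,d\xi_2
\qquad\text{for }\phi\in W^{1,1}(Y_0).
\end{equation}
\item[A3] The functions $F^\pm,\mathfrak f^\pm,\Upsilon^\pm,\Phi^\pm,\Psi$ are of class $C^2$, with bounded derivatives of orders $0$, $1$ and $2$. They vanish for $x_1$ outside a compact interval $I_0\subset I$. They also vanish when $t=0$ and the concentrations are zero.
\item[A4] $q\in C^1([0,T];\mathbb R^{\mathcal M})$ and $q(0)=0$.
\end{description}

\begin{remark}
We have kept only those hypotheses of \cite[Section~2]{MPR} that the proof uses, so the setting of that paper is included. There $V=\nabla p$ for a smooth harmonic potential $p$, and \eqref{flow} is the weak form of the Neumann problem that defines $p$.
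\end{remark}

Two consequences of \eqref{flow} will be used. The choice $\phi=\xi_1$ gives
\begin{equation}\label{vhat}
\vh:=\frac1{|Y_0|}\int_{Y_0}v_1\,d\xi=\frac1{|Y_0|}\int_{-1}^1\mathrm v_0\,d\xi_2>0 .
\end{equation}
The choice $\phi=z^2/2$ with $z\in H^1$, summed over consecutive cells, gives
\begin{equation}\label{skew}
\int (V\cdot\nabla z)\,z=0 .
\end{equation}
This holds on $Y_0$ if $z$ is periodic, and on a finite chain of cells if $z$ vanishes at both ends.

\subsection*{Weak formulation}
For triples $u$ and $\phi=(\phi^+,\phi^-,\phi^f)$ put
\begin{gather*}
(u,\phi)_\eps=\sum_\pm\int_{\Omega^\pm_\eps}u^\pm\cdot\phi^\pm\,dx+\frac1\eps\int_{\Omega^f_\eps}u^f\cdot\phi^f\,dx,
\qquad |\phi|_\eps^2=(\phi,\phi)_\eps,\\
\|\phi\|_\eps^2=|\phi|^2_\eps+\sum_\pm\|\nabla\phi^\pm\|^2_{L^2(\Omega^\pm_\eps)}+\|\nabla\phi^f\|^2_{L^2(\Omega^f_\eps)} .
\end{gather*}
A function given on only one of the three domains is regarded as a triple whose other entries are zero. Let $\fH_\eps$ be the space of $H^1$ triples that vanish on $\partial\Omega$; in particular, $\phi^f$ vanishes at both ends of the fracture. The pairing $\langle\cdot,\cdot\rangle_\eps$ between $\fH_\eps^*$ and $\fH_\eps$ extends $(\cdot,\cdot)_\eps$.

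Dividing the fracture equation by $\eps$ leads to the forms
\begin{align*}
a_\eps(u,\phi)={}&\sum_{\pm,\,k}\int_{\Omega^\pm_\eps}D^\pm_k\nabla u^\pm_k\cdot\nabla\phi^\pm_k\,dx
+\sum_k\int_{\Omega^f_\eps}\Big(\D_k(\xe)\nabla u^f_k\cdot\nabla\phi^f_k+\frac1\eps\big(V(\xe)\cdot\nabla u^f_k\big)\phi^f_k\Big)dx,\\
b_\eps(u,\phi)={}&\sum_\pm\int_{S^\pm_\eps}\big(\Upsilon^\pm\cdot\phi^\pm+\Phi^\pm\cdot\phi^f\big)\,dl
+\int_{G_\eps}\Psi\cdot\phi^f\,dl-\sum_\pm\int_{\Omega^\pm_\eps}(F^\pm+\mathfrak f^\pm)\cdot\phi^\pm\,dx,
\end{align*}
where the nonlinearities are evaluated at $u$ as in \eqref{micro}.

\begin{definition}\label{def-weak}
A triple $u_\eps$ is a weak solution of \eqref{micro} if $u_\eps-(0,0,q\,x_1/\ell)$ belongs to $L^2(0,T;\fH_\eps)\cap H^1(0,T;\fH^*_\eps)$, if $u_\eps|_{t=0}=0$, and if for almost every $t$
\begin{equation}\label{weak}
\langle\partial_tu_\eps,\phi\rangle_\eps+a_\eps(u_\eps,\phi)+b_\eps(u_\eps,\phi)=0\qquad\text{for all }\phi\in\fH_\eps .
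\end{equation}
\end{definition}

The convective term is missing from the integral identity printed in \cite[Definition~2.1]{MPR}; we include it, as the differential equation requires. Unique solvability for fixed $\eps$ is standard for Lipschitz nonlinearities, and our estimates apply to any weak solution.

We recall the linear theory from \cite[Chapter~III]{Sho}. Let $\fH\subset H\subset\fH^*$ be a Gelfand triple of separable Hilbert spaces. Every $v\in L^2(0,T;\fH)\cap H^1(0,T;\fH^*)$ is continuous with values in $H$ and satisfies $\frac{d}{dt}\|v\|_H^2=2\langle\partial_tv,v\rangle$. If $a$ is a bounded coercive bilinear form on $\fH$ and $f\in L^2(0,T;\fH^*)$, then the problem $\partial_tv+a(v,\cdot)=f$, $v(0)=0$, has exactly one solution in this class.

Throughout, $C$ and $c$ denote positive constants independent of $\eps$ and $t$.

\section{Analysis on the microscale}\label{sec-3}

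\subsection{Trace and averaging inequalities}
The traces on the reactive boundaries are measured by
\[
\|\phi\|_\partial^2=\sum_\pm\int_{S^\pm_\eps}\big(|\phi^\pm|^2+|\phi^f|^2\big)\,dl+\int_{G_\eps}|\phi^f|^2\,dl .
\]
The total length of these boundaries does not depend on $\eps$.

\begin{lemma}\label{lem-tr}
Every $\phi\in\fH_\eps$ satisfies $\|\phi\|_\partial^2\le C\,|\phi|_\eps\|\phi\|_\eps$.
\end{lemma}

\begin{proof}
For $\phi^\pm$, integrate $\partial_2|\phi^\pm|^2$ along vertical segments from $S^\pm_\eps$ to $\partial\Omega$, and use $dl\le C\,dx_1$. For $\phi^f$, apply the trace inequality $W^{1,1}(Y_0)\to L^1(\partial Y_0)$ to $|\phi^f|^2$ in each cell. After rescaling and summing, the boundary integrals of $|\phi^f|^2$ are at most
$C\int_{\Omega^f_\eps}\big(\eps^{-1}|\phi^f|^2+|\phi^f||\nabla\phi^f|\big)\,dx$.
\end{proof}

\begin{lemma}\label{lem-av}
Let $K\subset(0,1)\times\mathbb R$ be a bounded connected Lipschitz domain, and let $\Sigma$ be a measurable part of $\partial K\cap\{0<\xi_1<1\}$. Let $g(s,\xi)$ be bounded on $\overline I\times(K\cup\Sigma)$, Lipschitz in $s$ uniformly in $\xi$, and extended periodically in $\xi_1$. Suppose that
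\begin{equation}\label{mean0}
\int_Kg(s,\xi)\,d\xi+\int_\Sigma g(s,\xi)\,dl_\xi=0\qquad\text{for all }s\in\overline I .
\end{equation}
Then, for all $\phi\in H^1(K_\eps)$,
\[
\bigg|\frac1\eps\int_{K_\eps}g(x_1,\xe)\,\phi\,dx+\int_{\Sigma_\eps}g(x_1,\xe)\,\phi\,dl\bigg|\le C\sqrt\eps\,\|\phi\|_{H^1(K_\eps)} .
\]
The constant depends on $g$ only through its bound and its Lipschitz constant.
\end{lemma}

\begin{proof}
Let $\mu$ be the measure $\eps^{-1}dx$ on $K_\eps$ plus $dl$ on $\Sigma_\eps$. Its total mass is $\ell(|K|+|\Sigma|)$. On the $j$-th cell, let $\bar\phi$ be the mean of $\phi$ over $\eps(K+je_1)$, and let $g_*=g(\eps j,x/\eps)$. By \eqref{mean0} we have $\int g_*\bar\phi\,d\mu=0$. Hence
\[
\int g\,\phi\,d\mu=\int g\,(\phi-\bar\phi)\,d\mu+\int(g-g_*)\,\bar\phi\,d\mu .
\]
The Poincar\'e and trace inequalities on $K$ give $\|\phi-\bar\phi\|_{L^2(\mu)}\le C\sqrt\eps\,\|\nabla\phi\|_{L^2(K_\eps)}$. Moreover, $|g-g_*|\le C\eps$ and $\|\bar\phi\|_{L^2(\mu)}\le C\eps^{-1/2}\|\phi\|_{L^2(K_\eps)}$. The Cauchy--Schwarz inequality completes the proof.
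\end{proof}

\subsection{Cell problems}\label{sec-cell}
The following functions occur in the approximation of \cite{MPR}. We need them to state the theorem, but we shall use only that their Dirichlet integrals are finite.

The function $N_k\in H^1(Y_0)$ is periodic in $\xi_1$, has mean zero, and satisfies
\begin{equation}\label{cellN}
\int_{Y_0}\Big(\D_k(\nabla N_k+e_1)\cdot\nabla\phi+(V\cdot\nabla N_k+v_1-\vh)\,\phi\Big)d\xi=0
\end{equation}
for all periodic $\phi\in H^1(Y_0)$. By \eqref{skew}, the Lax--Milgram lemma applies on the periodic functions of mean zero. For constant $\phi$, the identity follows from \eqref{flow} and \eqref{vhat}. Thus $N_k$ exists and is unique.

Let $B^\pm=\{0<\xi_1<1,\ \pm\xi_2>h_\pm(\xi_1)\}$, and let $\langle\nu_j\rangle_\pm$ be the mean of $\nu_j$ over $S^\pm$. For $j=1,2$, the function $Z^\pm_j$ is periodic in $\xi_1$, has $\nabla Z_j^\pm\in L^2(B^\pm)$, and satisfies
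\begin{equation}\label{cellZ}
\int_{B^\pm}\nabla Z^\pm_j\cdot\nabla\phi\,d\xi=\int_{S^\pm}\big(\nu_j-\langle\nu_j\rangle_\pm\big)\,\phi\,dl_\xi
\end{equation}
for all $\phi$ in the same class. The right-hand side vanishes on constants. By the trace and Poincar\'e inequalities on
\[
K^\pm=\{\xi\colon 0<\xi_1<1,\ h_\pm(\xi_1)<\pm\xi_2<h_\pm(\xi_1)+1\},
\]
it is therefore bounded by $C\|\nabla\phi\|_{L^2(B^\pm)}$. So $Z^\pm_j$ exists and is unique up to an additive constant, which may be fixed arbitrarily. Since $\nu\,dl_\xi=(-h_\pm',\pm1)\,d\xi_1$ on $S^\pm$, we have
\begin{equation}\label{normal}
\int_{S^\pm}\nu\,dl_\xi=(0,\pm1).
\end{equation}

\begin{remark}\label{rem-dict}
Our $N_k$ is the function $N_1^{(k)}$ of \cite{MPR}. Our $Z_1^\pm$ and $Z^\pm_2$ are the functions $Z^\pm_1$ and $Z^\pm_2-\xi_2$ of that paper, where the vertical variable is shifted by $\mp1$.
\end{remark}

\section{The homogenized problem}\label{sec-4}

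The limit problem of \cite{MPR} for the triple $(u_0^+,u_0^-,w)$ is
\begin{equation}\label{hom}
\left\{\begin{array}{rcll}
\partial_tu_0^\pm-\D^\pm\Delta u_0^\pm&=&F^\pm(u_0^\pm,x,t)+\mathfrak f^\pm(x,t)&\text{in }\Omega^\pm,\\[3pt]
\pm\D^\pm\partial_2u_0^\pm&=&\int_{S^\pm}\Upsilon^\pm(u_0^\pm,w,\xi,x_1,t)\,dl_\xi&\text{on }I,\\[3pt]
\partial_tw+\vh\,\partial_1w&=&\widehat F(u_0^+,u_0^-,w,x_1,t)&\text{on }I,
\end{array}\right.
\end{equation}
with $u_0^\pm=0$ on $\partial\Omega$, $w(0,t)=0$, and zero initial values. Here
\[
\widehat F=-\frac1{|Y_0|}\bigg(\sum_\pm\int_{S^\pm}\Phi^\pm(u^\pm_0,w,\xi,x_1,t)\,dl_\xi+\int_{\partial T_0}\Psi(w,\xi,x_1,t)\,dl_\xi\bigg).
\]
For a weak solution, the parabolic problems are understood in the variational sense, and $w$ is a continuous function that satisfies the transport equation in the integrated form \eqref{char} below.

\subsection{A linear estimate}
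For $\lambda\ge1$ put $[z]_\lambda=\operatorname{ess\,sup}\,e^{-\lambda t}|z|$, the supremum being taken over space and time. For a vector or a triple, take the maximum over its scalar entries. We call a function $z$ \emph{regular} if it is Lipschitz in all its variables, $z|_{t=0}=0$, and $\partial_1^2z$ is bounded.

Let $D>0$. Let $f$ be a bounded measurable function on $\Omega^+\times(0,T)$, and let $g$ and $r$ be bounded measurable functions on $I\times(0,T)$. Let $u$ be the weak solution of
\begin{equation}\label{lin}
\partial_tu-D\Delta u=f\ \text{ in }\Omega^+,\qquad D\,\partial_2u=g\ \text{ on }I,\qquad u=0\ \text{ on }\partial\Omega^+\setminus I,\qquad u|_{t=0}=0 .
\end{equation}
Extend $r$ by zero to $x_1\notin I$, and put
\begin{equation}\label{char}
w(x_1,t)=\int_0^tr(x_1-\vh s,\,t-s)\,ds .
\end{equation}
This is the solution of $\partial_tw+\vh\,\partial_1w=r$ with zero inflow and initial values.

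\begin{lemma}\label{lem-lin}
There is a constant $C_0=C_0(D)$ such that, for all $\lambda\ge1$,
\begin{equation}\label{linest}
[u]_\lambda+[w]_\lambda\le C_0\lambda^{-1/2}\big([f]_\lambda+[g]_\lambda+[r]_\lambda\big).
\end{equation}
Suppose in addition that $f,g,r$ are regular and vanish for $x_1\notin I_0$. Then $u$ and $w$ are regular, and \eqref{linest} remains true when any one of $\partial_t$, $\partial_1$, $\partial_1^2$ is applied to all five functions. The same statements hold in $\Omega^-$.
\end{lemma}

\begin{proof}
\textbf{1.} Formula \eqref{char} gives $[w]_\lambda\le\lambda^{-1}[r]_\lambda$. Extend $f$ and $g$ to odd, $2\ell$-periodic functions of $x_1$, and solve \eqref{lin} with periodicity in place of the conditions on the vertical sides. By uniqueness the solution is odd in $x_1$. It therefore vanishes at $x_1=0$ and $x_1=\ell$, and it extends $u$. The positive function
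\[
\mathcal B(x_2,t)=e^{\lambda t}\bigg(\frac{[f]_\lambda}{\lambda}+\frac{[g]_\lambda}{\sqrt{\lambda D}}\,e^{-x_2\sqrt{\lambda/D}}\bigg)
\]
(zero if $f=g=0$) satisfies
\[
\partial_t\mathcal B-D\Delta\mathcal B=e^{\lambda t}[f]_\lambda\ge|f|,\qquad
-D\,\partial_2\mathcal B|_{x_2=0}=e^{\lambda t}[g]_\lambda\ge|g| .
\]
Testing with $(\pm u-\mathcal B)_+$ shows that the $L^2$ norm of this function over one period does not increase in time. Hence $|u|\le\mathcal B$, which proves \eqref{linest}. The argument applies to any bounded periodic data, odd or not.

\smallskip
\textbf{2.} Now let the data be regular and vanish for $x_1\notin I_0$. Extend all functions by zero to $t<0$. The data vanish at $t=0$ and near $x_1=0,\ell$, so none of the extensions changes the bounds on their derivatives. Both linear problems commute with translations in $x_1$ and with delays in $t$. Step~1 therefore applies to the quotients
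\[
\frac{z(t)-z(t-h)}h,\qquad\frac{z(x_1+h)-z(x_1)}h,\qquad\frac{z(x_1+h)-2z(x_1)+z(x_1-h)}{h^2}\qquad(h>0).
\]
For $z=f,g,r$ their norms are at most $[\partial_tz]_\lambda$, $[\partial_1z]_\lambda$ and $[\partial^2_1z]_\lambda$, respectively. Letting $h\to0$ gives the three estimates. Finally,
\begin{equation}\label{d22}
\partial_2^2u=D^{-1}(\partial_tu-f)-\partial_1^2u
\end{equation}
is bounded. Since $u$ is bounded, so is $\partial_2u$, and $u$ is regular. The case of $\Omega^-$ follows by reflection in $x_2$.
\end{proof}

\subsection{Existence, uniqueness and regularity}

\begin{theorem}\label{th-hom}
Problem \eqref{hom} has a unique weak solution. It has the following properties.
\begin{itemize}
\item[(a)] The functions $u_0^\pm$ and $w$ are regular, and $\Delta u_0^\pm$ is bounded.
\item[(b)] The functions $\nabla u_0^\pm$, $\partial_1w$ and $\partial_tw$ are H\"older continuous with exponent $\frac12$ in all variables, up to the boundary. The flux condition in \eqref{hom} holds pointwise.
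\item[(c)] The functions $\nabla u_0^\pm(x_1,0,t)$, $\partial_1w$ and $\partial_tw$ are Lipschitz in $x_1$, uniformly in $t$.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{1.} Given a regular triple $U$, evaluate the right-hand sides of \eqref{hom} at $U$, and let $\mathcal SU$ be the solution of the resulting scalar linear problems. By \textbf{A3} these right-hand sides are regular and vanish for $x_1\notin I_0$. Lemma~\ref{lem-lin} and the chain rule show that $\mathcal SU$ is regular and that
\begin{align}
[\mathcal SU-\mathcal SU']_\lambda&\le L\lambda^{-1/2}\,[U-U']_\lambda,\label{contr}\\
[\partial\,\mathcal SU]_\lambda&\le L\lambda^{-1/2}\big(1+[\partial U]_\lambda\big)\qquad\text{for }\partial\in\{\partial_t,\partial_1\},\notag\\
[\partial_1^2\mathcal SU]_\lambda&\le L\lambda^{-1/2}\big(1+e^{\lambda T}[\partial_1U]_\lambda^2+[\partial_1^2U]_\lambda\big),\notag
\end{align}
where $L\ge1$ does not depend on $\lambda$. Fix $\lambda=4L^2$. The iterates $U_m=\mathcal S^m0$ converge uniformly, and by induction
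\[
[\partial_tU_m]_\lambda\le1,\qquad[\partial_1U_m]_\lambda\le1,\qquad[\partial_1^2U_m]_\lambda\le1+e^{\lambda T}.
\]
By \eqref{d22}, the first and second $x_2$-derivatives of the bulk entries are also bounded uniformly in $m$. All these bounds pass to the limit. The limit thus satisfies (a), has bounded $\partial_2^2u_0^\pm$, and is a fixed point of $\mathcal S$ by \eqref{contr}.

Any weak solution is bounded, by \eqref{linest} and the boundedness of the nonlinearities. Inequality \eqref{contr} uses only \eqref{linest} and the fact that the trace of a bounded $H^1$ function obeys the same bound. It therefore applies to any two weak solutions and shows that they coincide.

\smallskip
\textbf{2.} Let $z$ be Lipschitz on a box, with $\partial_j^2z$ bounded. Then $\partial_jz$ differs by $\mathcal O(h)$ from a one-sided difference quotient of step $h$, and this quotient has Lipschitz constant $\mathcal O(1/h)$. At two points a small distance $d$ apart, the values of $\partial_jz$ therefore differ by $\mathcal O(h+d/h)$. The choice $h=\sqrt d$ gives the H\"older continuity of $\nabla u_0^\pm$ and $\partial_1w$. That of $\partial_tw=\widehat F-\vh\,\partial_1w$ follows. Since $\nabla u^\pm_0$ is continuous and has bounded divergence, Green's formula applies and yields the pointwise flux condition.

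In (c), the claims for $\partial_1u_0^\pm$ and $\partial_1w$ follow from (a). The claims for $\partial_2u_0^\pm$ and $\partial_tw$ follow from the last two equations in \eqref{hom}.
\end{proof}

\subsection{The outflow boundary layer}\label{sec-bl}
At $x_1=\ell$ the function $w$ misses the Dirichlet datum by
\[
\sigma(t)=q(t)-w(\ell,t).
\]
By \textbf{A4} and Theorem~\ref{th-hom}, $\sigma\in C^1([0,T];\mathbb R^{\mathcal M})$ and $\sigma(0)=0$. In the variable $\zeta=(x-\ell e_1)/\eps$ the fracture is a part of the half-strip $\fC$, defined as the interior of $\bigcup_{j\ge1}(\overline{Y_0}-je_1)$. Put $\mathcal H=\{\phi\in H^1(\fC)\colon\phi=0\text{ at }\zeta_1=0\}$ and
\[
\fa_k(\Pi,\phi)=\int_\fC\big(\D_k\nabla\Pi\cdot\nabla\phi+(V\cdot\nabla\Pi)\,\phi\big)\,d\zeta .
\]

\begin{lemma}\label{lem-bl}
There is $\delta>0$ with the following property. If $\kappa\in\mathbb R$ and $e^{-\delta\zeta_1}f\in L^2(\fC)$, then the problem
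\begin{equation}\label{blp}
\Pi=\kappa\ \text{ at }\zeta_1=0,\qquad
\fa_k(\Pi,\phi)=\int_\fC f\phi\,d\zeta\quad\text{for all }\phi\in\mathcal H\text{ with bounded support}
\end{equation}
has a solution with $e^{-\delta\zeta_1}\Pi\in H^1(\fC)$. It is the only solution that is $H^1$ on bounded parts of $\fC$ and satisfies $\|\Pi\|_{L^2(Y_0-je_1)}\to0$ as $j\to\infty$.
\end{lemma}

\begin{proof}
\textbf{1.} The substitution $\Pi=e^{\delta\zeta_1}z$, $\phi=e^{-\delta\zeta_1}y$ turns $\fa_k$ into the form
\[
\fa^\delta(z,y)=\int_\fC\Big(\D_k(\nabla z+\delta ze_1)\cdot(\nabla y-\delta ye_1)+(V\cdot\nabla z+\delta v_1z)\,y\Big)d\zeta,
\]
which is bounded on $H^1(\fC)$. Identity \eqref{skew} extends to $z\in\mathcal H$ by density. Together with the symmetry of $\D_k$ it gives
\[
\fa^\delta(z,z)=\int_\fC\Big(\D_k\nabla z\cdot\nabla z+(\delta v_1-\delta^2d_{11})\,z^2\Big)d\zeta,\qquad d_{11}=\D_ke_1\cdot e_1 .
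\]
The function $v_1-\vh$ has mean zero on each cell. The Poincar\'e inequality in $W^{1,1}(Y_0)$, applied to $z^2$ cell by cell, therefore yields $|\int_\fC(v_1-\vh)z^2\,d\zeta|\le C\|z\|\,\|\nabla z\|$, with norms in $L^2(\fC)$. Hence, with constants independent of $\delta$,
\[
\fa^\delta(z,z)\ge c\|\nabla z\|^2-C\delta\|z\|\,\|\nabla z\|+(\delta\vh-C\delta^2)\|z\|^2
\ge\frac c2\|\nabla z\|^2+(\delta\vh-C'\delta^2)\|z\|^2 .
\]
Since $\vh>0$, the form is coercive on $\mathcal H$ for small $\delta>0$. The Lax--Milgram lemma gives $z\in\kappa(1+\zeta_1)_++\mathcal H$ with $\fa^\delta(z,y)=\int_\fC e^{-\delta\zeta_1}fy\,d\zeta$ for all $y\in\mathcal H$. Then $\Pi=e^{\delta\zeta_1}z$ solves \eqref{blp}.

\smallskip
\textbf{2.} Let $\Pi$ be the difference of two solutions in the stated class. Let $\eta(\zeta_1)$ equal $0$ for $\zeta_1\le-j$, equal $1$ for $\zeta_1\ge1-j$, and be linear in between. Test with $\eta^2\Pi$ and apply \eqref{skew} to $\eta\Pi$. This gives
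\[
\int_\fC\D_k\nabla(\eta\Pi)\cdot\nabla(\eta\Pi)\,d\zeta=\int_\fC\big(d_{11}(\eta')^2+v_1\eta\eta'\big)\Pi^2\,d\zeta\le C\|\Pi\|^2_{L^2(Y_0-je_1)} .
\]
Letting $j\to\infty$ we find $\nabla\Pi=0$, and so $\Pi=0$.
\end{proof}

Let $\Pi_k$ be the solution of \eqref{blp} with $(\kappa,f)=(1,0)$, and let $\widetilde\Pi_k$ be the solution with $(\kappa,f)=(0,-\Pi_k)$. In \cite{MPR}, the layers $\Pi_{0,k}$ and $\Pi_{1,k}$ are the solutions that tend to zero at infinity for the data $(\sigma_k(t),0)$ and $(0,-\partial_t\Pi_{0,k})$, respectively. By uniqueness,
\begin{equation}\label{dict}
\Pi_{0,k}=\sigma_k(t)\,\Pi_k(\zeta),\qquad\Pi_{1,k}=\sigma_k'(t)\,\widetilde\Pi_k(\zeta).
\end{equation}

\section{Asymptotic approximation and error estimates}\label{sec-5}

For $i=0,1$ fix $\theta_i>0$ and a smooth cut-off $\chi_i$ with $\chi_i(s)=1$ for $|s|\le\theta_i/2$ and $\chi_i(s)=0$ for $|s|\ge\theta_i$. Fix $\gamma\in(0,1)$; in \cite{MPR} it is taken from $(\frac23,1)$. Put
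\[
\chi_\eps=\chi_1\big((x_1-\ell)/\eps^\gamma\big)=\chi_1(\eps^{1-\gamma}\zeta_1).
\]
By Remark~\ref{rem-dict} and \eqref{dict}, the approximation \cite[(5.1)]{MPR} is the triple $R_\eps=(R^+_\eps,R^-_\eps,R^f_\eps)$ with
\begin{equation}\label{R}
\begin{aligned}
R^\pm_\eps&=u_0^\pm+\eps\,\chi_0(x_2)\sum_{j=1}^2Z^\pm_j(\xe)\,\partial_ju_0^\pm(x_1,0,t),\\
R^f_{\eps,k}&=w_k+\chi_\eps\,\sigma_k\,\Pi_k(\zeta)+\eps\,\chi_\eps\,\sigma_k'\,\widetilde\Pi_k(\zeta)+\eps\,N_k(\xe)\,\partial_1w_k .
\end{aligned}
\end{equation}
We work with the shorter expression obtained by deleting every term that carries a factor $\eps$:
\begin{equation}\label{A}
A_\eps=(u_0^+,\ u_0^-,\ w+P_\eps),\qquad P_{\eps,k}=\chi_\eps\,\sigma_k(t)\,\Pi_k(\zeta).
\end{equation}
Choose $\eps_0\le1$ so small that, for $\eps<\eps_0$, the layers $K^\pm_\eps$ lie in $\Omega^\pm_\eps$ and $\chi_\eps$ vanishes on $I_0\cup\{0\}$. Then $A_\eps$ satisfies the initial condition and all Dirichlet conditions of \eqref{micro} exactly.

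For a function $\psi$ on the fracture, let $L^2_\zeta$ and $H^1_\zeta$ indicate norms computed in the variable $\zeta$. A change of variables gives
\begin{equation}\label{scale}
|\psi|_\eps=\sqrt\eps\,\|\psi\|_{L^2_\zeta},\qquad
\sqrt\eps\,\|\psi\|_{H^1_\zeta}\le\|\psi\|_\eps\le\|\psi\|_{H^1_\zeta}.
\end{equation}

\begin{lemma}\label{lem-res}
For $\eps<\eps_0$, almost every $t$ and all $\phi\in\fH_\eps$, the discrepancy
\[
\rho(\phi)=(\partial_tA_\eps,\phi)_\eps+a_\eps(A_\eps,\phi)+b_\eps(A_\eps,\phi)
\]
satisfies $|\rho(\phi)|\le C\sqrt\eps\,\|\phi\|_\eps$.
\end{lemma}

\begin{proof}
The layer $P_\eps$ vanishes for $x_1\in I_0$, so it does not enter $b_\eps$. We split $\rho=\rho^++\rho^-+\rho^f+\rho^P$. Here $\rho^\pm$ collects the terms with $\phi^\pm$, $\rho^P$ the terms with $P_\eps$, and $\rho^f$ the remaining ones.

\smallskip
\textbf{1.} \emph{The bulk domains.} Green's formula in $\Omega^\pm_\eps$ and the first equation in \eqref{hom} give
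\[
\rho^\pm=\int_{S^\pm_\eps}\Big(\Upsilon^\pm(u_0^\pm,w,\xe,x_1,t)-\D^\pm\partial_\nu u_0^\pm\Big)\cdot\phi^\pm\,dl .
\]
Evaluate $u_0^\pm$ and $\nabla u_0^\pm$ at $(x_1,0,t)$ instead of $(x,t)$. By Theorem~\ref{th-hom}\,(a),\,(b), this changes the integral by at most $C\sqrt\eps\,\|\phi\|_\partial$. The bracket becomes $g(x_1,x/\eps)$, where
\[
g(s,\xi)=\Upsilon^\pm\big(u_0^\pm(s,0,t),w(s,t),\xi,s,t\big)-\D^\pm\sum_{j=1}^2\nu_j(\xi)\,\partial_ju_0^\pm(s,0,t).
\]
This function is Lipschitz in $s$ by Theorem~\ref{th-hom}\,(c). Its integral over $S^\pm$ is zero, by \eqref{normal} and the flux condition in \eqref{hom}. Apply Lemma~\ref{lem-av} componentwise with $K=K^\pm$, $\Sigma=S^\pm$, and $g=0$ inside $K^\pm$. Together with Lemma~\ref{lem-tr} it gives $|\rho^\pm|\le C\sqrt\eps\,\|\phi\|_\eps$.

\smallskip
\textbf{2.} \emph{The fracture.} With the nonlinearities evaluated at $u_0^\pm$ and $w$,
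\begin{align*}
\rho^f={}&\frac1\eps\int_{\Omega^f_\eps}\big(\partial_tw+v_1(\xe)\,\partial_1w\big)\cdot\phi^f\,dx
+\sum_\pm\int_{S^\pm_\eps}\Phi^\pm\cdot\phi^f\,dl+\int_{G_\eps}\Psi\cdot\phi^f\,dl\\
&+\sum_k\int_{\Omega^f_\eps}\D_k(\xe)\nabla w_k\cdot\nabla\phi^f_k\,dx .
\end{align*}
The last sum is bounded by $C\sqrt\eps\,\|\phi\|_\eps$, because $\partial_1w$ is bounded and $|\Omega^f_\eps|\le C\eps$. Replacing $u_0^\pm(x,t)$ by $u_0^\pm(x_1,0,t)$ in $\Phi^\pm$ costs at most $C\eps\|\phi\|_\partial$. The first line then has the form considered in Lemma~\ref{lem-av}, with $K=Y_0$ and $\Sigma=S^+\cup S^-\cup\partial T_0$. The integrand is Lipschitz in the slow variable by Theorem~\ref{th-hom}\,(c). The left-hand side of \eqref{mean0} equals
\[
|Y_0|\,\big(\partial_tw+\vh\,\partial_1w-\widehat F\big)=0 .
\]
Hence $|\rho^f|\le C\sqrt\eps\,\|\phi\|_\eps$.

\smallskip
\textbf{3.} \emph{The outflow layer.} We have $\rho^P=(\partial_tP_\eps,\phi)_\eps+a_\eps(P_\eps,\phi)$, and $|\partial_tP_\eps|_\eps\le C\sqrt\eps$ by \eqref{scale}. In the second term, pass to the variable $\zeta=x/\eps-ne_1$ and extend $\phi^f$ by zero to all of $\fC$. Since $\fa_k(\Pi_k,\phi^f_k)=0$,
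\[
a_\eps(P_\eps,\phi)=\sum_k\sigma_k\,\fa_k(\chi_\eps\Pi_k,\phi^f_k)=\sum_k\sigma_k\,\fa_k\big((\chi_\eps-1)\Pi_k,\phi^f_k\big).
\]
The factor $\chi_\eps-1$ is bounded together with its $\zeta$-gradient, and it vanishes for $|\zeta_1|\le\theta_1\eps^{\gamma-1}/2$. Lemma~\ref{lem-bl} therefore gives
\[
\|(\chi_\eps-1)\Pi_k\|_{H^1(\fC)}\le C\exp\big(-\delta\theta_1\eps^{\gamma-1}/2\big)\le C\eps .
\]
By \eqref{scale}, $|a_\eps(P_\eps,\phi)|\le C\eps\|\phi^f\|_{H^1_\zeta}\le C\sqrt\eps\,\|\phi\|_\eps$.
\end{proof}

The following statement contains \cite[Theorem~5.1]{MPR}.

\begin{theorem}\label{th-main}
Under the assumptions of Section~\ref{sec-2}, let $u_\eps$ be the weak solution of \eqref{micro} and let $R_\eps$ be given by \eqref{R}. There is a constant $C$ such that, for all $\eps=\ell/n<\eps_0$,
\begin{align}
\max_{t\in[0,T]}\|u^\pm_\eps-R^\pm_\eps\|_{L^2(\Omega^\pm_\eps)}+\|\nabla u^\pm_\eps-\nabla R^\pm_\eps\|_{L^2(\Omega^\pm_\eps\times(0,T))}&\le C\sqrt\eps,\label{est1}\\
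\max_{t\in[0,T]}\|u^f_\eps-R^f_\eps\|_{L^2(\Omega^f_\eps)}+\sqrt\eps\,\|\nabla u^f_\eps-\nabla R^f_\eps\|_{L^2(\Omega^f_\eps\times(0,T))}&\le C\eps.\label{est2}
\end{align}
Both estimates also hold with $A_\eps$ in place of $R_\eps$.
\end{theorem}

\begin{proof}
\textbf{1.} \emph{The energy estimate.} The difference $W=u_\eps-A_\eps$ belongs to $L^2(0,T;\fH_\eps)\cap H^1(0,T;\fH_\eps^*)$ and vanishes at $t=0$. Taking $\phi=W$ in \eqref{weak} gives
\[
\frac12\frac d{dt}|W|_\eps^2+a_\eps(W,W)=b_\eps(A_\eps,W)-b_\eps(u_\eps,W)-\rho(W).
\]
The convective part of $a_\eps(W,W)$ vanishes by \eqref{skew}, so $a_\eps(W,W)\ge c\,(\|W\|_\eps^2-|W|^2_\eps)$. The nonlinearities are Lipschitz, so Lemma~\ref{lem-tr} yields
\[
|b_\eps(A_\eps,W)-b_\eps(u_\eps,W)|\le C\big(|W|_\eps^2+\|W\|^2_\partial\big)\le C\,|W|_\eps\|W\|_\eps .
\]
By Lemma~\ref{lem-res} and Young's inequality,
\[
\frac d{dt}|W|_\eps^2+c\,\|W\|_\eps^2\le C\,|W|_\eps^2+C\eps .
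\]
Gronwall's inequality now gives
\begin{equation}\label{energy}
\max_{t\in[0,T]}|W|_\eps^2+\int_0^T\|W\|_\eps^2\,dt\le C\eps .
\end{equation}
By the definition of the two norms, this is \eqref{est1} and \eqref{est2} for $A_\eps$.

\smallskip
\textbf{2.} \emph{The deleted terms.} It remains to show that
\begin{equation}\label{small}
\|R_\eps-A_\eps\|_\eps\le C\sqrt\eps\qquad\text{for all }t\in[0,T].
\end{equation}
By Theorem~\ref{th-hom}, the factors $\chi_0(x_2)\,\partial_ju_0^\pm(x_1,0,t)$ and $\partial_1w_k$ in \eqref{R} are continuous, and they are bounded and Lipschitz in $x$ uniformly in $t$. Multiplication by them is thus bounded in $\|\cdot\|_\eps$, uniformly in $\eps$ and $t$, and we may ignore them.

Let $z=\eps Z^\pm_j(x/\eps)$. Rescaling each of the $n=\ell/\eps$ periods gives
\[
\|\nabla z\|^2_{L^2(\Omega^\pm_\eps)}\le\ell\eps\,\|\nabla Z^\pm_j\|^2_{L^2(B^\pm)},\qquad
\|z\|^2_{L^2(S^\pm_\eps)}=\ell\eps^2\,\|Z^\pm_j\|^2_{L^2(S^\pm)} .
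\]
Integration along vertical segments bounds $\|z\|^2_{L^2(\Omega_\eps^\pm)}$ by a constant times the sum of these two quantities. Hence $\|z\|_\eps^2\le C\eps$. The same rescaling in the fracture gives
\[
\|\eps N_k(\cdot/\eps)\|_\eps^2=\ell\eps^2\,\|N_k\|^2_{L^2(Y_0)}+\ell\eps\,\|\nabla N_k\|^2_{L^2(Y_0)}\le C\eps .
\]
Finally, $\|\eps\chi_\eps\sigma_k'\widetilde\Pi_k\|_\eps\le C\eps\|\widetilde\Pi_k\|_{H^1(\fC)}$ by \eqref{scale}. This proves \eqref{small}. Thus \eqref{energy} also holds for $u_\eps-R_\eps$, which gives \eqref{est1} and \eqref{est2}.
\end{proof}

Since $|P_\eps|_\eps\le C\sqrt\eps$ by \eqref{scale}, estimate \eqref{energy} also contains \cite[Corollary~5.1]{MPR}.

\begin{corollary}
For all $\eps=\ell/n<\eps_0$,
\[
\max_{t\in[0,T]}\|u^\pm_\eps-u^\pm_0\|_{L^2(\Omega^\pm_\eps)}\le C\sqrt\eps,\qquad
\max_{t\in[0,T]}\|u^f_\eps-w\|_{L^2(\Omega^f_\eps)}\le C\eps .
\]
\end{corollary}

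\section{Conclusions}\label{sec-6}

\textbf{1.} Estimates \eqref{est1} and \eqref{est2} hold with or without the terms containing $Z_j^\pm$, $N_k$ and $\widetilde\Pi_k$. These terms may matter for estimates of higher order, which we have not considered. The leading outflow layer is needed already at the present order. Indeed, as $\eps\to0$,
\[
\|\nabla P_\eps\|^2_{L^2(\Omega^f_\eps\times(0,T))}\longrightarrow\sum_k\|\sigma_k\|^2_{L^2(0,T)}\,\|\nabla\Pi_k\|^2_{L^2(\fC)} .
\]
The functions $\Pi_k$ are not constant, so this limit is positive unless $q\equiv w(\ell,\cdot)$. Except in that case, the gradient bound in \eqref{est2} fails if $P_\eps$ is omitted.

\smallskip
\textbf{2.} Several hypotheses of \cite{MPR} were not used. The walls need not be even, and the walls and obstacles need only be Lipschitz, provided the velocity is bounded. The matrices $\D_k$ may be merely measurable, and the velocity need not have a potential. The surface reactions may start without delay, and two bounded derivatives of the nonlinearities are enough.

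\end{document}
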